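\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsfonts,amsthm}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Ass}{Ass}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Ht}{ht}
\renewcommand{\H}{\mathrm{H}}
\newcommand{\V}{\mathrm{V}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\Df}{\mathsf{D}^{b}_{f}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\fQ}{\mathfrak{Q}}
\newcommand{\RG}{\mathbf{R}\Gamma_{\fa}}
\newcommand{\head}[1]{\vspace{.15in}\noindent{\bf #1}\ }
\newcommand{\pf}{\vspace{.1in}\noindent{\it Proof.}\ }
\newcommand{\epf}{\hfill$\square$\vspace{.1in}}

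\begin{document}
\title{\bf A local-global principle for cofiniteness of local cohomology modules}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Let $\fa$ be an ideal of an arbitrary Noetherian ring $R$, and let $M$ be an $R$-module whose modules $\Ext^i_R(R/\fa,M)$ are all finite. We show that if the modules $\H^i_\fa(M)$, $i<s$, are cofinite after localization at each maximal ideal, then they are $\fa$-cofinite. Hence $\Hom_R(R/\fa,\H^s_\fa(M))$ is finite, and $\H^s_\fa(M)$ has finitely many associated primes, under a purely local hypothesis.

We then bound the first non-cofinite degree from below in terms of depths and heights. We also characterize, by a local condition, the ideals for which all local cohomology modules of finite modules are cofinite. For these ideals the cofinite modules form an abelian category.
\end{abstract}

\vspace{.3in}
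\noindent{\bf 1. Introduction}
\vspace{.2in}

Throughout, rings are commutative and Noetherian, $\fa$ is an ideal of $R$, and ``finite'' means finitely generated. The modules $\H^i_\fa(R)$ have finitely many associated primes when $R$ is a regular local ring containing a field [{\bf HS}], [{\bf L}]. This fails for general rings [{\bf S}], and even for ramified regular local rings [{\bf Ma}]. Bhatt and Ma [{\bf BhM}] have shown that the set of minimal primes can be infinite too. On the positive side, for a finite module $M$ the first non-finite $\H^i_\fa(M)$ has finitely many associated primes, by Brodmann and Lashgari [{\bf BL}].

Following Hartshorne [{\bf Ha}], a module $N$ with support in $\V(\fa)$ is called $\fa$-cofinite when all the modules $\Ext^i_R(R/\fa,N)$ are finite. Dibaei and Yassemi [{\bf DY1}; Theorem 2.1] extended the result of [{\bf BL}]: the module $\Hom_R(R/\fa,\H^s_\fa(M))$ is finite as soon as $\H^i_\fa(M)$ is $\fa$-cofinite for $i<s$. This global hypothesis has since been verified in several situations. Bahmanpour and Naghipour [{\bf BN}] treated the case in which the modules $\H^i_\fa(M)$, $i<s$, have supports of dimension at most one, thereby removing the local assumption from a theorem of Delfino and Marley [{\bf DeM}]. Aghapournahr and Bahmanpour [{\bf AB}] allowed this condition to hold modulo finite submodules. Melkersson [{\bf Me}] treated ideals of cohomological dimension one, and Bahmanpour [{\bf B1}] combined the two kinds of condition.

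In section 2 we prove that, with no restriction on the ring, the ideal or the dimensions of the supports, the hypothesis only has to be checked locally:

\begin{quote}
Assume that $\Ext^i_R(R/\fa,M)$ is finite for all $i$. If $\H^i_\fa(M)_\fm$ is $\fa R_\fm$-cofinite for all $i<s$ and all maximal ideals $\fm$, then $\H^i_\fa(M)$ is $\fa$-cofinite for all $i<s$, and $\Hom_R(R/\fa,\H^s_\fa(M))$ is finite.
\end{quote}

\noindent This is the analogue for cofiniteness of Faltings' local-global principle [{\bf F2}]. The extensions of that principle known to us concern minimax modules or modules that are finite up to a support of bounded dimension; see [{\bf DN}], [{\bf MNS}]. We also prove a version for the degrees $i\ge s$, and show that the principle fails for a single degree.

In section 3 we give a numerical criterion for the cofiniteness of $\H^i_\fa(M)$, $i<s$, which for finite modules contains those of [{\bf BN}] and [{\bf AB}]. Then we turn to two questions of Hartshorne [{\bf Ha}]:

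(1) For which ideals is $\H^i_\fa(M)$ cofinite for all $i$ and all finite $M$?

(2) When do the $\fa$-cofinite modules form an abelian subcategory of the category of $R$-modules?

\noindent Bahmanpour [{\bf B2}], [{\bf B3}] answered (1) for local rings in terms of the minimal primes of the completion. For general rings he gave a criterion which has the cofiniteness of $\H^i_\fa(R)$, $i\ge2$, among its conditions. For semi-local rings he showed that the property in (1) implies the one in (2). We show that his local condition answers (1) over every Noetherian ring, and that the implication holds without the semi-local assumption.

\vspace{.3in}
\noindent{\bf 2. Finiteness of associated primes}
\vspace{.2in}

Faltings [{\bf F2}; Satz 1] proved that, for a finite module $M$, the modules $\H^i_\fa(M)$, $i<s$, are finite if they are locally finite. Our main result is the corresponding statement for cofiniteness.

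\head{Theorem 2.1} Let $s\ge0$, and let $M$ be an $R$-module such that $\Ext^i_R(R/\fa,M)$ is finite for all $i$; any finite module qualifies. Assume that $\H^i_\fa(M)_\fm$ is $\fa R_\fm$-cofinite for all $i<s$ and all maximal ideals $\fm$. Then $\H^i_\fa(M)$ is $\fa$-cofinite for all $i<s$, and $\Ext^j_R(R/\fa,\H^s_\fa(M))$ is finite for $j=0,1$. In particular, $\Ass_R\H^s_\fa(M)$ is finite.

\vspace{.1in}

The proof uses complexes, indexed cohomologically. We write $\Df(R)$ for the derived category of complexes with bounded finite cohomology, $\tau$ for the canonical truncations, and $\cd(\fa,L)=\sup\{i\mid\H^i_\fa(L)\ne0\}$. A bounded complex $C$ is called {\it cofinite} if its cohomology is supported in $\V(\fa)$ and all $\Ext^i_R(R/\fa,C)$ are finite. Over an $R$-algebra $B$ the word refers to the ideal $\fa B$. We need the following known facts.

\vspace{.1in}

(a) If two terms of an exact triangle are cofinite, so is the third. If $C$ is cofinite and $\fb\supseteq\fa$, then all $\Ext^i_R(R/\fb,C)$ are finite, by adjunction along $R\to R/\fa$.

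(b) If $R\to B$ is flat, then $\Ext^i_B(B/\fb B,C\otimes B)\cong\Ext^i_R(R/\fb,C)\otimes B$ for every ideal $\fb$ and bounded complex $C$. So cofiniteness ascends along flat maps and descends along faithfully flat maps.

(c) For a bounded complex $Y$ one has $\Ext^i_R(R/\fa,Y)\cong\Ext^i_R(R/\fa,\RG Y)$. These modules vanish for all $i\le s$ if and only if $\H^i_\fa(Y)=0$ for all $i\le s$.

(d) For $X\in\Df(R)$ one has $\sup\{i\mid\H^i_\fa(X)\neq0\}=\sup_i\{i+\cd(\fa,\H^i(X))\}$ [{\bf DY2}]. For finite modules, $\Supp L\subseteq\Supp L'$ implies $\cd(\fa,L)\le\cd(\fa,L')$ [{\bf DNT}; Theorem 2.2].

(e) If $R$ is $\fa$-adically complete, then $\RG$ is an equivalence from $\Df(R)$ to the category of cofinite complexes. This is [{\bf PSY2}; Theorem 0.4] together with [{\bf PSY1}; Theorem 7.11], and goes back to [{\bf Ha}] for regular rings. Consequently, if $Y\in\Df(R)$ and $\tau^{\le s}\RG Y$ is cofinite, there is an exact triangle $X\to Y\to Z$ in $\Df(R)$ with
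$$\RG X\cong\tau^{\le s}\RG Y,\qquad \RG Z\cong\tau^{>s}\RG Y,\qquad \Hom_{\D(R)}(X,Z)=0.$$
We call it the {\it $s$-triangle} of $Y$.

\vspace{.1in}

The plan is to form the $s$-triangle over the completed local ring at a prime $\fp$, and to spread it out along an open part of $\V(\fp)$. Fix $\fp\in\Spec R$, and put $A=R/\fp$ and $G=\gr_\fp R$. Let $(S,\fn)$ be the completion of $R_\fp$. For $f\in R\setminus\fp$ let $T_f$ be the $\fp$-adic completion of $R_f$. The natural maps $R\to T_f\to T_{fg}\to S$ are flat, being composites of localizations and completions. We have $\gr_\fp T_f=G_f$ and $\gr_\fn S=G_\fp$. We shall use repeatedly that the $A$-torsion submodule of a finite $G_f$-module is finite, and so disappears when $f$ is replaced by a suitable multiple outside $\fp$.

The first lemma is proved by successive approximation under the control of the Artin--Rees lemma, a classical device (compare [{\bf E}]). The point here is that one denominator $f$ serves for all the steps.

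\head{Lemma 2.2} Let $F$ be a complex of finite free $R$-modules, $P$ a bounded complex of finite free $S$-modules, and $C$ the mapping cone of a chain map $P\to F\otimes S$. Assume that $\Hom_{\D(S)}(P,C)=0$. Then, for some $f\notin\fp$, there are a complex $C'$ of finite free $T_f$-modules having $F\otimes T_f$ as a subcomplex, and an isomorphism of complexes $C'\otimes S\to C$ which is the identity on $F\otimes S$.

\pf As a graded module write $C=V\otimes S$, where $V=F\oplus V'$ and $V'$ is a graded free $R$-module of finite total rank. Let $E^i$ be the finite free $R$-module of degree $i$ endomorphisms of $V$ that vanish on $F$, and put $E^i_B=E^i\otimes B$ for an $R$-algebra $B$. Let $\partial$ be the endomorphism of $V$ which is the differential on $F$ and zero on $V'$. The differential $\Delta$ of $C$ lies in $\partial+E^1_S$.

For $D\in\partial+E^1_S$ we have $D^2\in E^2_S$. Define $\delta_D\colon E^i_S\to E^{i+1}_S$ by $\delta_De=De-(-1)^ieD$. For $w\in E^1_S$ and $u=1+\xi$ with $\xi\in\fn E^0_S$, we have
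$$(D+w)^2=D^2+\delta_Dw+w^2,\qquad u^{-1}Du=D+u^{-1}\delta_D\xi.\eqno(2.1)$$
The complex $(E_S,\delta_\Delta)$ is $\Hom_S(P[1],C)$, so by hypothesis it is exact at $E^1_S$.

Let $J\subseteq E^2\otimes G_\fp$ be the graded module of $\fn$-adic initial forms of $\delta_\Delta(E^1_S)$. Choose $w_1,\dots,w_r\in E^1_S$ such that the initial forms $\theta_j$ of the $\delta_\Delta w_j$ generate $J$, and put $n_j=\deg\theta_j$. By the Artin--Rees lemma there is an integer $c\ge\max\{1,n_1,\dots,n_r\}$ with
$$\delta_\Delta(E^i_S)\cap\fn^kE^{i+1}_S\subseteq\delta_\Delta(\fn^{k-c}E^i_S)\qquad(i=0,1;\ k\ge c).\eqno(2.2)$$
After changing $w_j$ modulo $\fn^{c+1}$ and multiplying it by a unit, we may assume $w_j\in E^1$.

By a {\it conjugate} of $\Delta$ we mean $u^{-1}\Delta u$ with $u\in1+\fn E^0_S$. Conjugation by such a $u$ is an automorphism of each $E^i_S$ and induces the identity on the associated graded module. So every conjugate of $\Delta$ satisfies (2.2), gives a complex exact at $E^1_S$, and has the same module $J$.

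Choose $f\notin\fp$ with the following three properties.

(i) $G_f$ is $A$-torsion-free. Then $G_f\subseteq G_\fp$, and $\fp^kR_f$ is the preimage of $\fn^k$ for all $k$.

(ii) Some $D_{2c+1}\in\partial+E^1_{R_f}$ is congruent to $\Delta$ modulo $\fn^{2c+1}$.

(iii) The $\theta_j$ lie in $E^2\otimes G_f$ and generate $J\cap(E^2\otimes G_f)$ over $G_f$.

\noindent For (iii), it suffices to make $(E^2\otimes G_f)/\sum_jG_f\theta_j$ torsion-free over $A$.

For $m\ge2c+1$ we construct $D_m\in\partial+E^1_{R_f}$ and a conjugate $\Delta_m$ of $\Delta$ such that
$$D_m\equiv\Delta\bmod\fn^{c+1},\qquad D_m\equiv\Delta_m\bmod\fn^{m-c},\qquad D_m^2\equiv0\bmod\fn^m.$$
Start with (ii) and $\Delta_{2c+1}=\Delta$. Suppose $D_m$ and $\Delta_m$ are given, and write $\delta=\delta_{\Delta_m}$. As $2(m-c)\ge m+1$, formula (2.1) gives $D_m^2\equiv\delta(D_m-\Delta_m)$ modulo $\fn^{m+1}$. So the class of $D_m^2$ in degree $m$ lies in $J$. By (i) it also lies in $E^2\otimes G_f$. By (iii) it equals $\sum\bar a_j\theta_j$ with $a_j\in\fp^{m-n_j}R_f$. Put
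$$D_{m+1}=D_m-\textstyle\sum_ja_jw_j.$$
The correction lies in $\fp^{m-c}E^1_{R_f}$. Since $\delta_{D_m}w_j\equiv\delta_\Delta w_j$ modulo $\fn^{c+1}$, formula (2.1) shows that $D_{m+1}^2\equiv0$ modulo $\fn^{m+1}$.

Next put $z=D_{m+1}-\Delta_m\in\fn^{m-c}E^1_S$. Then $\delta z=D_{m+1}^2-z^2\in\fn^{m+1}E^2_S$. By (2.2), $\delta z=\delta z'$ for some $z'\in\fn^{m+1-c}E^1_S$. By exactness and (2.2) again, $z-z'=\delta\xi$ for some $\xi\in\fn^{m-2c}E^0_S$. Put $u_m=1+\xi$ and $\Delta_{m+1}=u_m^{-1}\Delta_mu_m$. Then
$$\Delta_{m+1}=\Delta_m+u_m^{-1}(z-z')\equiv\Delta_m+z=D_{m+1}\pmod{\fn^{m+1-c}}.$$
This completes the construction.

The $D_m$ converge $\fp$-adically to some $D\in\partial+E^1_{T_f}$, and $D^2=0$ by (i). The products $u_{2c+1}\cdots u_m$ converge to some $u\in1+\fn E^0_S$, and $D=u^{-1}\Delta u$ over $S$. Take $C'=(V\otimes T_f,D)$, with the isomorphism $u$.\epf

\head{Lemma 2.3} Let $Y\in\Df(R)$, and let $X\to Y\otimes S\to Z$ be an exact triangle in $\Df(S)$ with $\Hom_{\D(S)}(X,Z)=0$. Then, for some $f\notin\fp$, it is isomorphic to the base change of an exact triangle $X_1\to Y\otimes T_f\to Z_1$ in $\Df(T_f)$.

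\pf Choose $n$ such that $X$ and $Z$ have no cohomology in degrees $\le n$. Take bounded above resolutions $F$ of $Y$ and $\widetilde P$ of $X$ by finite free modules, and represent the first morphism by a chain map $\widetilde P\to F\otimes S$. Let $P\subseteq\widetilde P$ be the subcomplex of terms of degree $\ge n$, and let $C$ be the cone of $P\to F\otimes S$. With $\Omega=\H^n(P)$ there are exact triangles
$$\Omega[-n]\to P\to X\qquad\mbox{and}\qquad\Omega[1-n]\to C\to Z,$$
the second by the octahedral axiom. The first gives $\Hom(P,Z)=0$. Also $\Hom(P,\Omega[1-n])=0$, because $P^{n-1}=0$. Hence $\Hom(P,C)=0$, and Lemma 2.2 provides $f$ and $C'$.

Put $Z_1=\tau^{\ge n}C'$. Since $Z\cong\tau^{\ge n}C$, the morphism $Y\otimes T_f\to Z_1$ becomes the given morphism $Y\otimes S\to Z$ over $S$. Complete it to a triangle.\epf

We can now prove the local-global principle for truncations of complexes.

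\head{Theorem 2.4} Let $C$ be a cofinite complex, $s$ an integer, and $N=\tau^{\le s}C$. If $N_\fm$ is cofinite over $R_\fm$ for every maximal ideal $\fm$, then $N$ is cofinite.

\pf By (b), $N\otimes B$ is cofinite for every flat $R$-algebra $B$ that is a local ring. Hence the hypotheses pass to the $\fa$-adic completion of $R$. The modules $\Ext^i_R(R/\fa,N)$ do not change on completing. So we may assume that $R$ is $\fa$-adically complete, and by (e) that $C=\RG Y$ with $Y\in\Df(R)$.

\vspace{.1in}
\noindent{\it Step 1. For every prime $\fp\supseteq\fa$ there is $f\notin\fp$ such that $N\otimes T_f$ is cofinite.}

The ring $S$ is $\fa$-adically complete and $N\otimes S$ is cofinite, so $Y\otimes S$ has an $s$-triangle. By Lemma 2.3 it comes from a triangle $X_1\to Y\otimes T\to Z_1$ in $\Df(T)$, where $T=T_f$. By faithful flatness of $T_{\fp T}\to S$,
$$\H^i_\fa(X_1)_{\fp T}=0\quad(i>s),\qquad\Ext^i_T(T/\fa T,Z_1)_{\fp T}=0\quad(i\le s).\eqno(2.3)$$
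The modules $\Ext^i_T(T/\fa T,Z_1)$, $i\le s$, are finite, and almost all are zero. So one element of $T\setminus\fp T$ kills them all. This element is a unit in $T_{fg}$ for a suitable $g\notin\fp$. Replacing $f$ by a multiple and using (c), we may assume that $\H^i_\fa(Z_1)=0$ for $i\le s$. Then
$$\tau^{\le s}\RG X_1\cong N\otimes T.$$
Replacing $f$ once more, we may assume that $\gr_\fp\H^i(X_1)$ is $A$-torsion-free for all $i$.

It suffices to show that $\H^i_\fa(X_1)=0$ for $i>s$, since then $N\otimes T\cong\RG X_1$ is cofinite. Let $B$ be the completed local ring of $T$ at a maximal ideal; every such ideal contains $\fp T$. Put $X_B=X_1\otimes B$. As $\tau^{\le s}\RG X_B\cong N\otimes B$ is cofinite, $X_B$ has an $s$-triangle $X'\to X_B\to Z'$.

Let $\fP$ be a prime of $B$ lying over $\fp T$. By (2.3), $\RG(Z'_\fP)=0$. Since $\fa B\subseteq\fP$ and $Z'$ has finite cohomology, (d) gives $Z'_\fP=0$. Thus
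$$\H^i(X')_\fP\cong\H^i(X_B)_\fP\quad\mbox{for all $i$ and all $\fP$ lying over $\fp T$.}\eqno(2.4)$$

We claim that every associated prime $\fQ$ of $L=\H^i(X_B)$ is contained in such a $\fP$. Write $\fQ=(0:x)$ with $x\in L$. By Krull's intersection theorem, $x$ has a non-zero class $\bar x$ in some $\fp^kL/\fp^{k+1}L$. Any associated prime $\fP$ of $B\bar x$ contains $\fQ+\fp B$. The elements of $T\setminus\fp T$ are non-zerodivisors on $\gr_\fp\H^i(X_1)$, hence on its flat base change $\gr_\fp L$. So $\fP$ lies over $\fp T$, as claimed.

By the claim and (2.4), $\Supp\H^i(X_B)\subseteq\Supp\H^i(X')$ for all $i$. Now (d) gives
$$\sup\{i\mid\H^i_\fa(X_B)\ne0\}\le\sup\{i\mid\H^i_\fa(X')\neq0\}\le s.$$
This holds at every maximal ideal of $T$, which proves Step 1.

\vspace{.1in}
\noindent{\it Step 2. The complex $N$ is cofinite.}

Suppose not. Let $\fp$ be maximal among the ideals $\fb\supseteq\fa$ for which some $\Ext^i_R(R/\fb,N)$ is not finite. A prime filtration of $R/\fp$ shows that $\fp$ is prime. Fix $i$, put $L=\Ext^i_R(R/\fp,N)$, and take $f$ as in Step 1.

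By (a) and (b), the module $L_f=L\otimes T_f$ is finite over $R_f$, and $L_\fm$ is finite over $R_\fm$ for every maximal ideal $\fm$. The sequence $0\to R/\fp\stackrel{f}{\to}R/\fp\to R/(\fp+fR)\to0$ embeds $L/fL$ in $\Ext^{i+1}_R(R/(\fp+fR),N)$, which is finite by the choice of $\fp$. So there is a finite submodule $L'\subseteq L$ with $L'_f=L_f$ and $L=L'+fL$. Then $(L/L')_\fm=0$ for every maximal ideal $\fm$: this is clear if $f\notin\fm$, and follows from Nakayama's lemma if $f\in\fm$. Hence $L$ is finite for every $i$, a contradiction.\epf

\noindent{\it Proof of Theorem 2.1.} The complex $C=\RG M$ is cofinite by (c). For $t<s$, the complex $\tau^{\le t}C$ is locally cofinite by (a), hence cofinite by Theorem 2.4. The triangles $\tau^{\le t-1}C\to\tau^{\le t}C\to\H^t_\fa(M)[-t]$ show that $\H^t_\fa(M)$ is $\fa$-cofinite for $t<s$. The complex $C'=\tau^{\ge s}C$ is cofinite as well, and
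$$\Hom_R(R/\fa,\H^s_\fa(M))\cong\Ext^s_R(R/\fa,C'),\qquad\Ext^1_R(R/\fa,\H^s_\fa(M))\subseteq\Ext^{s+1}_R(R/\fa,C').$$
Finally, $\H^s_\fa(M)$ and $\Hom_R(R/\fa,\H^s_\fa(M))$ have the same associated primes.\epf

The same principle holds at the other end of the cohomology.

\head{Corollary 2.5} Assume that $\Ext^i_R(R/\fa,M)$ is finite for all $i$. If $\H^i_\fa(M)$ is cofinite at every maximal ideal for all $i\ge s$, then it is $\fa$-cofinite for all $i\ge s$. In particular, if the top non-zero local cohomology module is locally cofinite, then it has finitely many associated primes.

\pf For $t\ge s$ the complex $\tau^{\ge t}\RG M$ is locally cofinite, hence so is $\tau^{\le t-1}\RG M$. Apply Theorem 2.4 and (a).\epf

\head{Corollary 2.6} If the cofinite $R_\fm$-modules form an abelian subcategory for every maximal ideal $\fm$, then so do the $\fa$-cofinite $R$-modules.

\pf The cone $C$ of a homomorphism $\varphi$ of $\fa$-cofinite modules is cofinite, and $\tau^{\le-1}C=(\ker\varphi)[1]$ is locally cofinite. By Theorem 2.4 and (a), the kernel and cokernel of $\varphi$ are $\fa$-cofinite.\epf

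The next example is a variant of the construction in [{\bf BhM}; Section 2]. It shows that there is no such principle for a single degree.

\head{Example 2.7} Let $\mathcal X$ be a complex abelian surface such that $\mathrm{Pic}^0(\mathcal X)$ contains an elliptic curve $\mathcal E$. Let $\mathcal L\in\mathcal E$ have infinite order, put $\Sigma=\mathcal E\setminus\{0\}$, and let $\mathcal P$ be the Poincar\'e bundle restricted to $\mathcal X\times\Sigma$. Let $W$ be the $\mathbb P^1$-bundle over $\mathcal X\times\Sigma$ obtained by adding the section at infinity $W_\infty$ to $\Spec\bigoplus_{r\ge0}\mathcal L^r$. Choose an ample $\mathcal N$ on $\mathcal X$ such that $\mathcal H=\mathcal O(W_\infty)\otimes\mathcal N$ is ample on $W$. Put
$$R=\bigoplus_{m\ge0}\H^0(W,\mathcal H^m),\qquad M=\bigoplus_{m\ge0}\H^0(W,\mathcal P\otimes\mathcal H^m),$$
and let $\fa\subseteq R_+$ be the ideal of $W_\infty$. Then $M$ is finite, and the \v Cech complex gives
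$$\H^2_\fa(M)\cong\bigoplus_{m\in\mathbb Z}\bigoplus_{r\ge0}\H^1(\mathcal X\times\Sigma,\mathcal P\otimes\mathcal L^r\otimes\mathcal N^m).$$
The terms with $m\ne0$ vanish, because $\H^1$ vanishes on every fibre. A non-trivial bundle in $\mathrm{Pic}^0(\mathcal X)$ has no cohomology. So the term with $m=r=0$ vanishes, and the term with $m=0$, $r\ge1$ has finite length and is supported at the point $\mathcal L^{-r}\in\Sigma$. It is non-zero, since $\H^0$ vanishes on $\mathcal X\times\Sigma$ but not on the fibre over that point. Thus $\H^2_\fa(M)$ is locally of finite length, hence locally cofinite. It has infinitely many associated primes, so it is not $\fa$-cofinite.

\head{Remark 2.8} A locally cofinite module $N$ with $\Hom_R(R/\fa,N)$ finite need not be cofinite, so that finiteness alone cannot drive an induction proving Theorem 2.1. Let $p_1,p_2,\dots$ be the prime numbers, $R=\mathbb Z[x]$, $\fa=(x)$, and
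$$N=\bigoplus_{n\ge1}p_1\cdots p_n\,\mathbb Z\,x^{-n}\subseteq\mathbb Z[x,x^{-1}]/\mathbb Z[x].$$
Then $(0:_Nx)\cong\mathbb Z$, while $N/xN\cong\bigoplus_{n\ge2}\mathbb Z/p_n$ is locally finite but not finite.

Our assumption on $M$ is that of [{\bf DY1}; Corollary 2.3]. Under its global hypothesis, [{\bf DY1}; Theorem 2.1] needs $\Ext^i_R(R/\fa,M)$ to be finite only for $i\le s$. We do not know whether this range suffices under the local hypothesis. For finite modules the distinction does not arise.

\vspace{.3in}
\noindent{\bf 3. Cofiniteness}
\vspace{.2in}

By Theorem 2.1 and (b), the first non-cofinite degree can be computed over the complete local rings $\widehat{R_\fm}$, where $\fm$ runs over the maximal ideals containing $\fa$.

\head{Definition 3.1} Let $B$ be such a ring, and let $\fQ\in\Spec B$. Put
$$d(\fQ)=\dim B/(\fa B+\fQ),\qquad h(\fQ)=\Ht\big((\fa B+\fQ)/\fQ\big),\qquad\cd(\fQ)=\cd(\fa,B/\fQ).$$
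We call $\fQ$ {\it small} if $d(\fQ)\le1$ or $\cd(\fQ)\le1$.

\vspace{.1in}

One has $h(\fQ)+d(\fQ)=\dim B/\fQ$ and $h(\fQ)\le\cd(\fQ)$. Any prime containing $\fa B$, or containing a small prime, is small. We use the following result of Bahmanpour [{\bf B1}; Theorems 1 and 2].

\vspace{.1in}

(f) Let $B'$ be a quotient of $B$ whose minimal primes are all small. Then the local cohomology modules of finite $B'$-modules are cofinite, and the cofinite $B'$-modules form an abelian subcategory.

\vspace{.1in}

\noindent By induction on the number of non-zero cohomology modules, $\H^i_\fa(X)$ is then cofinite over $B'$ for every $X\in\Df(B')$. It is also cofinite over $B$, by [{\bf DeM}; Proposition 2].

\head{Theorem 3.2} Let $M$ be a finite $R$-module and $s\ge0$. Assume that
$$\depth(M\otimes B_\fQ)+h(\fQ)\ge s$$
for every $B=\widehat{R_\fm}$ as above and every prime $\fQ$ of $B$ that is not small. Then $\H^i_\fa(M)$ is $\fa$-cofinite for all $i<s$, and $\Hom_R(R/\fa,\H^s_\fa(M))$ is finite.

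\pf By Theorem 2.1 we may assume $R=B$. The set
$$U=\{\fQ\mid\depth M_\fQ+h(\fQ)<s\}$$
consists of small primes. Let $K^j$ be the Matlis dual of $\H^j_\fm(M)$. By local duality, $\depth M_\fQ+\dim B/\fQ$ is the least $j$ with $\fQ\in\Supp K^j$. So $\fQ\in U$ if and only if $\fQ\in\Supp K^j$ for some $j<s+d(\fQ)$. In that case any minimal prime of $\Supp K^j$ contained in $\fQ$ belongs to $U$ too. Therefore $U$ has finitely many minimal elements. Let $\fb$ be the intersection of these primes with $\fa$. Every prime containing $\fb$ is small.

We have $\depth M_\fQ+h(\fQ)\ge s$ for all $\fQ\notin\V(\fb)$, and $B$ is a quotient of a regular ring. By Faltings' annihilator theorem ([{\bf F1}], [{\bf BS}; 9.5.1]), these conditions imply that a power of $\fb$ kills $\H^i_\fa(M)$ for all $i<s$. Hence some power $\fb^k$ acts as zero on $N=\tau^{<s}\RG M$ in $\D(B)$. Let $\mathcal K$ be the Koszul complex on generators of $\fb^k$, placed in degrees $0,1,\dots$. Then $N$ is a direct summand of $\mathcal K\otimes N$. Also $\H^i(\mathcal K\otimes N)\cong\H^i_\fa(\mathcal K\otimes M)$ for $i<s$.

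The complex $\mathcal K\otimes M$ has finite cohomology supported in $\V(\fb)$, so it comes from $\Df(B/\fb^t)$ for some $t$. By (f), its local cohomology modules are cofinite. So are their direct summands $\H^i_\fa(M)$, $i<s$.\epf

\head{Remark 3.3} Suppose, as is the case in [{\bf BN}] and [{\bf AB}], that $\H^i_\fa(M)_\fp$ is finite whenever $i<s$ and $\dim R/\fp\ge2$. Let $\fQ\not\supseteq\fa B$ satisfy $\depth(M\otimes B_\fQ)+h(\fQ)<s$, and choose a prime $\fP\supseteq\fa B+\fQ$ with $\dim B/\fP=d(\fQ)$. By [{\bf BS}; 9.3.5], $\H^i_\fa(M)\otimes B_\fP$ is not finite for some $i<s$. Hence $d(\fQ)\le\dim R/(\fP\cap R)\le1$, and Theorem 3.2 applies.

\vspace{.1in}

The next result is an obstruction to cofiniteness. For a complete local domain all of whose local cohomology modules are cofinite, it is in [{\bf B1}; Section 4].

\head{Proposition 3.4} Let $B$ be as above, $L$ a finite $B$-module, and $\fQ\in\Ass L$. If $\H^i_\fa(L)$ is cofinite for all $i\le h(\fQ)$, then $\cd(\fQ)=h(\fQ)$.

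\pf Put $s=h(\fQ)$, and let $X\to L\to Z$ be the $s$-triangle. If $\H^0(X)_\fQ\ne0$, then (d) gives $\cd(\fQ)\le s$, as required.

Otherwise $L_\fQ\to\H^0(Z)_\fQ$ is injective. An embedding of the residue field of $B_\fQ$ in $L_\fQ$ then gives a non-zero morphism from that field to $Z_\fQ$. So $\depth Z_\fQ\le0$. Choose a prime $\fP\supseteq\fa B+\fQ$ with $\Ht(\fP/\fQ)=s$. Bass' inequality $\depth Z_\fP\le\depth Z_\fQ+\Ht(\fP/\fQ)$ holds for complexes in $\Df(B)$, and gives $\depth Z_\fP\le s$. This is impossible, because $\H^i_\fa(Z)=0$ for $i\le s$ and $\fa B\subseteq\fP$.\epf

We come to Hartshorne's questions. For local rings, the equivalence of (2) and (4) below is due to Bahmanpour [{\bf B2}], [{\bf B3}]. As in [{\bf B2}], the proof that (4) is necessary is modelled on the hypersurface $x_1u_2=x_2u_1$ of [{\bf Ha}].

\head{Theorem 3.5} For an ideal $\fa$ of a Noetherian ring $R$ the following are equivalent.

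(1) Every cofinite complex has $\fa$-cofinite cohomology modules.

(2) $\H^i_\fa(M)$ is $\fa$-cofinite for all $i$ and all finite $R$-modules $M$.

(3) $\H^i_\fa(R/fR)$ is $\fa$-cofinite for all $i$ and all $f\in R$.

(4) For every maximal ideal $\fm\supseteq\fa$, the minimal primes of $\widehat{R_\fm}$ are small.

\noindent When these conditions hold, the $\fa$-cofinite modules form an abelian subcategory of the category of $R$-modules.

\pf The implications (1)$\Rightarrow$(2)$\Rightarrow$(3) are clear. The last assertion follows by applying (1) to mapping cones.

(4)$\Rightarrow$(1). Let $C$ be cofinite. By (e) and (f), each $C\otimes\widehat{R_\fm}$ has cofinite cohomology. So every truncation $\tau^{\le s}C$ is locally cofinite, and hence cofinite by Theorem 2.4. Now use (a).

(3)$\Rightarrow$(4). Put $B=\widehat{R_\fm}$. By (b) and Proposition 3.4,
$$\cd(\fQ)=h(\fQ)\quad\mbox{whenever $\fQ$ is minimal over $fB$ for some $f\in\fm$.}\eqno(3.1)$$
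Suppose that a minimal prime $\fQ$ of $B$ is not small. Then $d=d(\fQ)\ge2$ and, taking $f=0$ in (3.1), $h=h(\fQ)\ge2$. Let $\Phi$ consist of $\fQ$ and of those primes of height one over $\fQ$ that contain another minimal prime of $B$. This set is finite, and none of its members contains $\fa B$.

By prime avoidance in $R$, choose $x_1,\dots,x_h\in\fa$ and $u_1,\dots,u_d\in\fm$ which form a system of parameters of $B/\fQ$ and lie in no member of $\Phi$. A member of $\Phi$ contains $x_1u_2^n-x_2u_1$ for at most one $n\ge1$. So, after replacing $u_2$ by a power, $f=x_1u_2-x_2u_1\in\fa$ lies in no member of $\Phi$.

Choose a prime $\fP\supseteq\fa B+\fQ$ with $\dim B/\fP=d$, and a prime $\fQ'\subseteq\fP$ minimal over $\fQ+fB$. Then $\Ht(\fQ'/\fQ)=1$ and $\fQ'\notin\Phi$. So $\fQ$ is the only minimal prime of $B$ inside $\fQ'$, and therefore $\fQ'$ is minimal over $fB$. Moreover $d(\fQ')=d$ and $h(\fQ')=h-1$.

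Let $\widetilde B$ be the normalization of $B/\fQ'$. It is a complete local domain of dimension $h+d-1$, finite over $B$. If $(u_1,u_2)\widetilde B$ had height two, then $u_1,u_2$ would be a regular sequence, and $x_1u_2=x_2u_1$ would give $x_1,x_2\in(u_1,u_2)\widetilde B$. The maximal ideal of $\widetilde B$ would then be the radical of an ideal with $h+d-2$ generators, which is impossible. Hence $\dim\widetilde B/(u_1,u_2)\ge h+d-2$, and the module $L=\widetilde B/(u_1,\dots,u_d)$ has dimension at least $h$. Since $L/\fa L$ has finite length, $\cd(\fa,L)=\dim L$. By (d), $\cd(\fQ')\ge h>h(\fQ')$, contrary to (3.1).\epf

\vspace{.2in}
\begin{center}
{\large\bf References}
\end{center}

\begin{verse}

[AB] M. Aghapournahr; K. Bahmanpour, {\em Cofiniteness of weakly Laskerian local cohomology modules}, Bull. Math. Soc. Sci. Math. Roumanie {\bf 57} (2014); arXiv:1211.5748.

[B1] K. Bahmanpour, {\em A study of cofiniteness through minimal associated primes}, Comm. Algebra {\bf 47} (2019); arXiv:1901.06666.

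[B2] K. Bahmanpour, {\em Cofiniteness over Noetherian complete local rings}, Comm. Algebra {\bf 47} (2019).

[B3] K. Bahmanpour, {\em On a question of Hartshorne}, Collect. Math. {\bf 72} (2021).

[BhM] B. Bhatt; L. Ma, {\em Local cohomology modules with nonclosed support}, arXiv:2607.28096.

[BL] M. P. Brodmann; A. Lashgari Faghani, {\em A finiteness result for associated primes of local cohomology modules}, Proc. Amer. Math. Soc. {\bf 128} (2000), 2851--2853.

[BN] K. Bahmanpour; R. Naghipour, {\em Cofiniteness of local cohomology modules for ideals of small dimension}, J. Algebra {\bf 321} (2009), 1997--2011.

[BS] M. P. Brodmann; R. Y. Sharp, {\em Local cohomology}, second edition, Cambridge University Press, 2013.

[DeM] D. Delfino; T. Marley, {\em Cofinite modules and local cohomology}, J. Pure Appl. Algebra {\bf 121} (1997), 45--52.

[DN] M. R. Doustimehr; R. Naghipour, {\em Faltings' local-global principle for the minimaxness of local cohomology modules}, arXiv:1308.5540.

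[DNT] K. Divaani-Aazar; R. Naghipour; M. Tousi, {\em Cohomological dimension of certain algebraic varieties}, Proc. Amer. Math. Soc. {\bf 130} (2002), 3537--3544.

[DY1] M. T. Dibaei; S. Yassemi, {\em Associated primes and cofiniteness of local cohomology modules}, Manuscripta Math. {\bf 117} (2005), 199--205.

[DY2] M. T. Dibaei; S. Yassemi, {\em Cohomological dimension of complexes}, Comm. Algebra {\bf 32} (2004); arXiv:math/0305119.

[E] R. Elkik, {\em Solutions d'\'equations \`a coefficients dans un anneau hens\'elien}, Ann. Sci. \'Ecole Norm. Sup. (4) {\bf 6} (1973), 553--603.

[F1] G. Faltings, {\em \"Uber die Annulatoren lokaler Kohomologiegruppen}, Arch. Math. {\bf 30} (1978), 473--476.

[F2] G. Faltings, {\em Der Endlichkeitssatz in der lokalen Kohomologie}, Math. Ann. {\bf 255} (1981), 45--56.

[Ha] R. Hartshorne, {\em Affine duality and cofiniteness}, Invent. Math. {\bf 9} (1970), 145--164.

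[HS] C. Huneke; R. Sharp, {\em Bass numbers of local cohomology modules}, Trans. Amer. Math. Soc. {\bf 339} (1993), 765--779.

[L] G. Lyubeznik, {\em Finiteness properties of local cohomology modules (an application of D-modules to commutative algebra)}, Invent. Math. {\bf 113} (1993), 41--55.

[Ma] L. Ma, {\em Infinitely many associated primes of local cohomology modules of ramified regular local rings}, arXiv:2604.10964.

[Me] L. Melkersson, {\em Modules cofinite with respect to an ideal}, J. Algebra {\bf 285} (2005), 649--668.

[MNS] A. A. Mehrvarz; R. Naghipour; M. Sedghi, {\em Faltings' local-global principle for the finiteness of local cohomology modules over Noetherian rings}, arXiv:1407.0559.

[PSY1] M. Porta; L. Shaul; A. Yekutieli, {\em On the homology of completion and torsion}, Algebr. Represent. Theory {\bf 17} (2014), 31--67.

[PSY2] M. Porta; L. Shaul; A. Yekutieli, {\em Cohomologically cofinite complexes}, Comm. Algebra {\bf 43} (2015); arXiv:1208.4064.

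[S] A. K. Singh, {\em $p$-torsion elements in local cohomology modules}, Math. Res. Lett. {\bf 7} (2000), 165--176.

\end{verse}

\end{document}
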